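# The $H_3^+$ model on bordered Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the correlators of the $H_3^+$ model on an arbitrary compact bordered Riemann surface in terms of Liouville correlators with FZZT branes. The formula allows $AdS_2$ branes, boundary condition changing fields and a triangular background gauge field. Without background field, we show that the correlators are invariant under the universal cover of $SL(2,\mathbb R)$, in every topology. Even on the disc, this symmetry had been established only for the lowest correlators. We also show that the continuity assumption of the disc bootstrap follows from the Knizhnik–Zamolodchikov equations.

## 1. Introduction and summary

The relation with Liouville theory is the most effective tool for computing correlators of the $H_3^+$ model. Ribault and Teschner found it on the sphere [1]. Hikida and Schomerus derived it from the path integral and extended it to closed surfaces of any genus [2]. Guillarmou, Kupiainen and Rhodes gave a probabilistic version on closed surfaces, with background gauge fields [3].

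Less is known when the worldsheet has boundaries. Hosomichi and Ribault obtained the relation on the disc with $AdS_2$ branes [4]. Fateev and Ribault then proposed a boundary action and sketched how it reproduces that relation [5]. Their method was extended to winding-violating disc correlators in [6].

To our knowledge, three questions have remained open. The first is the relation on other bordered surfaces. The second is the global symmetry of the solution, which is obscured because the Liouville boundary conditions depend on the isospins. On the disc it was checked for one- and two-point functions [4] and for the boundary three-point function [7]. The third is the status of the continuity assumption, on which the uniqueness argument of [4] rests (see also [8]).

Our main result is formula (3.3), which holds on any bordered surface $\Sigma$. Schematically,

$$\Big\langle \prod_{a=1}^n\Phi^{j_a}\prod_{p=1}^m\Psi^{\ell_p}\Big\rangle_\Sigma\propto\int d\varpi\ \Big\langle\prod_{a=1}^n V_{\alpha_a}\prod_{p=1}^m B_{\alpha_p}\prod^{n'}V_{-\frac1{2b}}\prod^{m'}B_{-\frac1{2b}}\Big\rangle_\Sigma .\tag{1.1}$$

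The degenerate fields sit at the zeros of a meromorphic one-form on the double of $\Sigma$, and $\varpi$ parametrizes the holomorphic part of that form. Without background field, $2n'+m'=2n+m-2\chi(\Sigma)$.

We then prove that these correlators are invariant under $\widetilde{SL}(2,\mathbb R)$, with no restriction on the topology or on the number of boundary condition changes (Section 4). We also derive the continuity assumption from the Knizhnik–Zamolodchikov (KZ) equations (Section 3.4).

The status of the arguments is as follows. The model is defined by the action of [5]. As in [2,4], the standard properties of Liouville theory are taken as known, and those we use are listed in the Appendix. We work with real spins for which the path integral converges. The main formula is derived for $k>3$. The symmetry is proved for $k>4$ and spins in $(-\frac23,-\frac12)$, an interval which ends on the physical line. Other values are reached by the usual analytic continuation, whose existence we do not reprove. We do not address the higher genus KZ–Bernard equations or the general sewing constraints.

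Section 2 sets up the model. Section 5 specializes the result to the annulus and checks it against the open string spectrum.

## 2. The $H_3^+$ model: state of the art

### 2.1 Correlators on a disc

We set $b^2=(k-2)^{-1}$ and $Q=b+b^{-1}$. Consider bulk fields $\Phi^{j_a}(\mu_a|z_a)$ and boundary fields $\Psi^{\ell_p}(\nu_p|w_p)$. It is convenient to label the $N=2n+m$ points of the doubled surface by one index:

$$Z_c\in\{z_a,\bar z_a,w_p\},\qquad \mu_c\in\{\mu_a,\bar\mu_a,\nu_p\},\qquad j_c\in\{j_a,j_a,\ell_p\}.$$

On the upper half-plane, with $\sum\mu_c=0$, let

$$\omega=\sum_c\frac{\mu_c\,dx}{x-Z_c}=u\,\frac{\prod_d(x-Y_d)}{\prod_c(x-Z_c)}\,dx .$$

The correlator found in [4] is, up to a constant,

$$\delta\Big(\sum\mu_c\Big)\,|u|\,\left|\frac{\prod_{c<c'}(Z_c-Z_{c'})\prod_{d<d'}(Y_d-Y_{d'})}{\prod_{c,d}(Z_c-Y_d)}\right|^{\frac{k-2}2}\Omega^L .\tag{2.1}$$

Here $\Omega^L$ is the Liouville correlator of $V_{\alpha_c}$ or $B_{\alpha_c}$ at the poles of $\omega$, and of $V_{-\frac1{2b}}$ or $B_{-\frac1{2b}}$ at its zeros. In terms of the $AdS_2$ brane parameter $r$ [9], the momenta and the FZZT parameter are

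$$\alpha_c=b(j_c+1)+\frac1{2b},\qquad s=\frac r{2\pi b}-\frac i{4b}\operatorname{sgn}\omega .\tag{2.2}$$

The symmetry is simplest in the Fourier-transformed basis,

$$\Phi^j(\mu)=|\mu|^{2j+2}\int d^2\xi\,e^{i(\mu\xi+\bar\mu\bar\xi)}\Phi^j(\xi),\qquad \Psi^\ell(\nu)=|\nu|^{\ell+1}\int dt\,e^{i\nu t}\Psi^\ell(t).$$

An element $g\in\widetilde{SL}(2,\mathbb R)$ is a path of real Möbius maps starting at the identity. It acts by [4,7]

$$\Phi^j(\xi)\to|g'(\xi)|^{-2j}\Phi^j(g\xi),\qquad \Psi^\ell(t)\to|g'(t)|^{-\ell}e^{-\kappa\,\mathsf n(g,t)}\Psi^\ell(gt).\tag{2.3}$$

The integer $\mathsf n(g,t)$ counts the net passages of $t$ through infinity in the increasing direction. If the brane parameter changes from $r_-$ to $r_+$ along the oriented boundary, then

$$\kappa=(k-2)(r_--r_+).\tag{2.4}$$

### 2.2 The action

Let $\Sigma$ be a compact connected Riemann surface with nonempty boundary and Euler characteristic $\chi$. Its double $X$ has genus $\hat g=1-\chi$, and carries an antiholomorphic involution $\sigma$ that fixes $\partial\Sigma$. Objects invariant under $\sigma$ are called real. We choose a smooth real metric on $X$, with Gauss curvature $K$.

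Following [3], a triangular background gauge field consists of a Hermitian holomorphic line bundle $\mathcal L$ on $X$ and an $\mathcal L^{-1}$-valued $(0,1)$-form $e$. We take both to be real, and normalize the curvature by $\int_XK_{\mathcal L}=2\pi\deg\mathcal L$. We assume that $\mathcal L$ has a real unit section on each boundary circle, and fix one. A real $\mathcal L$-valued one-form then has a sign along the oriented boundary.

The fields are a scalar $\phi$ with Neumann conditions, a real section $\gamma$ of $\mathcal L^{-1}$, and a real $\mathcal L$-valued $(1,0)$-form $\beta$. The action of [5], coupled to the background, reads

$$\begin{aligned}S={}&\frac1{4\pi}\int_\Sigma\Big(|\nabla\phi|^2+2(bK+b^{-1}K_{\mathcal L})\phi\Big)+\frac i\pi\int_Xd^2x\,(\gamma\bar\partial\beta-e\beta)\\&+\mu_L\int_\Sigma|\beta|^2e^{2b\phi}-i\int_{\partial\Sigma}\rho\,\beta\,e^{b\phi},\qquad\qquad \rho=\sqrt{\frac{\mu_L}{\sin\pi b^2}}\,\sinh r .\end{aligned}\tag{2.5}$$

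The parameter $r$ is real and constant between boundary insertions. The vertex operators are

$$\Phi^j(\mu)=|\mu|^{2j+2}e^{i(\mu\gamma+\bar\mu\bar\gamma)}e^{2b(j+1)\phi},\qquad\Psi^\ell(\nu)=|\nu|^{\ell+1}e^{i\nu\gamma}e^{b(\ell+1)\phi}.$$

Since $\gamma$ enters linearly, its integral imposes $\bar\partial\beta=\pi\sum_c\mu_c\delta_{Z_c}$. Thus $\beta$ is a real meromorphic form $\omega$ with residues $\mu_c$. Up to normalization, the correlator is

$$\mathcal D\,\prod_i\delta\Big(\sum_c\mu_c\gamma_i(Z_c)\Big)\int d\varpi\ e^{\frac i\pi\int_Xe\omega}\ \prod_c|\mu_c|^{j_c+1}\,W(\omega).\tag{2.6}$$

The $\gamma_i$ form an orthonormal basis of real holomorphic sections of $\mathcal L^{-1}$. The measure $d\varpi$ is the $L^2$ measure on the affine space of real forms with the given residues. The Jacobian is $\mathcal D=(\det'\bar\partial^\dagger\bar\partial)^{-1/2}$, because $\bar\partial$ has the same singular values on real sections as on their complexification. Finally, $W(\omega)$ is the remaining integral over $\phi$, with $\beta=\omega$.

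We take (2.6) as the definition of the $\beta\gamma$ integral. The $\phi$ integral is defined by Gaussian multiplicative chaos, as in Liouville theory.

## 3. $H_3^+$ correlators on a bordered surface

### 3.1 The $H_3^+$-Liouville relation

A shift of the zero mode of $\phi$ shows that $W$ is homogeneous of degree $-h$ in $\omega$, where

$$h=\sum_c(j_c+1)-\chi-\frac{k-2}2\deg\mathcal L .$$

Let $\omega$ have nonzero residues and simple zeros $Y_d$. There are $N-2\chi+\deg\mathcal L$ of them on $X$. With all norms taken in the chosen metrics, set $\psi=\log|\omega|$ and

$$U=\exp\frac1{4\pi}\int_XK\psi,\qquad \Theta^2=\frac{\prod_d|\omega'(Y_d)|}{\prod_c|\mu_c|}\exp\frac1{2\pi}\int_X(K+K_{\mathcal L})\psi .\tag{3.1}$$

Let $\Omega^L$ be the Liouville correlator on $\Sigma$ built from $\omega$ by the rules of Section 2.1.

**Main formula.** *For $k>3$, $j_c<-\frac12$ and $h>0$,*

$$\prod_c|\mu_c|^{j_c+1}\,W(\omega)=U\,\Theta^{\frac{k-2}2}\,\Omega^L .\tag{3.2}$$

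*Therefore*

$$\Big\langle\prod_a\Phi^{j_a}\prod_p\Psi^{\ell_p}\Big\rangle=\mathcal D\prod_i\delta\Big(\sum_c\mu_c\gamma_i(Z_c)\Big)\int d\varpi\ e^{\frac i\pi\int_Xe\omega}\ U\,\Theta^{\frac{k-2}2}\,\Omega^L .\tag{3.3}$$

The $\varpi$ integral is a Fourier transform, in general a distribution in $e$.

On the disc with trivial $\mathcal L$, there is no $\varpi$ and there is one constant $\gamma_i$. Concentrating the curvature at infinity gives $U=|u|$ and $\Theta^2=u^2\prod|\omega'(Y_d)|/\prod|\mu_c|$. Inserting the product form of $\omega$, we recover (2.1).

### 3.2 Derivation

We use the shift of $\phi$ by $b^{-1}\log|\omega|$ introduced in [2], in the form of the Girsanov formula as in [3].

Let $G$ be the zero-mean Green function of $X$, with $G\sim-\log(\text{distance})$. Write the Neumann field as $\phi_0+\phi'$, where $\phi'$ has covariance $G(x,x')+G(x,\sigma x')$. Let $\mathfrak m$ be a real signed measure on $X$, and write $\mathfrak m(f)=\int f\,d\mathfrak m$. Inserting $e^{\mathfrak m(\phi)}$ has two effects:

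- it produces the factor $\exp\big(\mathfrak m(1)\phi_0+\mathfrak m(G\mathfrak m)\big)$;
- it shifts $\phi'$ by $2G\mathfrak m$ in the potentials.

At an atom of $\mathfrak m$, normal ordering subtracts the logarithm of the geodesic distance.

The vertex operators and curvature terms of the two theories correspond to

$$\mathfrak m_H=b\sum_c(j_c+1)\delta_{Z_c}-\frac{bK+b^{-1}K_{\mathcal L}}{4\pi},\qquad \mathfrak m_L=\sum_c\alpha_c\delta_{Z_c}-\frac1{2b}\sum_d\delta_{Y_d}-\frac{QK}{4\pi}.$$

The Poincaré–Lelong formula reads

$$\nabla^2\psi=2\pi\Big(\sum_d\delta_{Y_d}-\sum_c\delta_{Z_c}\Big)+K-K_{\mathcal L}.$$

Hence $\mathfrak m_L-\mathfrak m_H=-\frac1{4\pi b}\nabla^2\psi$. Both measures have total mass $bh$, and

$$2G\mathfrak m_L-2G\mathfrak m_H=b^{-1}(\psi-\bar\psi),\tag{3.4}$$

where $\bar\psi$ is the average of $\psi$.

Choose the Liouville zero mode to be $\varphi_0=\phi_0+\bar\psi/b$. By (3.4), the two shifted fields are then related by $\varphi=\phi+\psi/b$. The potentials in (2.5) become

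$$\mu_L\int_\Sigma e^{2b\varphi}-i\int_{\partial\Sigma}\rho\operatorname{sgn}\omega\ e^{b\varphi}.$$

These are the Liouville potentials with the parameter $s$ of (2.2), since $\cosh2\pi bs=-i\sinh r\operatorname{sgn}\omega$. Both integrals converge absolutely by (A1), because the boundary potential contributes only a phase.

It remains to compare the Gaussian prefactors. By (3.4),

$$\mathfrak m_H(G\mathfrak m_H)-\mathfrak m_L(G\mathfrak m_L)=-\frac1{2b}(\mathfrak m_H+\mathfrak m_L)(\psi)+h\bar\psi .$$

The change of zero mode cancels the last term. Therefore

$$\frac W{\Omega^L}=\exp\Big[-\frac1{2b}(\mathfrak m_H+\mathfrak m_L)(\psi)\Big].$$

The subtracted values of $\psi$ are $\log|\mu_c|$ at $Z_c$ and $\log|\omega'(Y_d)|$ at $Y_d$. The exponent is thus

$$-\sum_c\Big(j_c+1+\frac1{4b^2}\Big)\log|\mu_c|+\frac1{4b^2}\sum_d\log|\omega'(Y_d)|+\frac1{4\pi}\int_XK\psi+\frac1{8\pi b^2}\int_X(K+K_{\mathcal L})\psi .$$

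This proves (3.2). ∎

### 3.3 Behaviour at the singularities

From now on $\mathcal L$ is flat. Let $\mathcal P$ be the space of pairs $(\mathcal L,\omega)$ with $\omega\neq0$, at fixed $Z_c$. The Liouville description is singular when zeros of $\omega$ collide with each other or with a pole. The function $W$ is better behaved.

**Regularity.** *Under the assumptions of the main formula, $W$ is continuous on $\mathcal P$. If $k>4$, then moreover:*

1. *$W$ is of class $C^2$ wherever all residues are nonzero.*
2. *If $\zeta$ is a smooth vector field on $\mathcal P$ such that every $\zeta\mu_c/\mu_c$ is smooth, then $\zeta W$ is locally bounded on $\mathcal P$.*

Let $M$ and $M_\partial$ be the measures $e^{2b\phi}$ and $e^{b\phi}$ for $\phi=\phi'+2G\mathfrak m_H$. They do not depend on $\omega$. With $A_\omega=\int|\omega|^2dM$, we have

$$W\propto\int d\phi_0\,e^{bh\phi_0}\ \mathbb E\exp\Big(-\mu_Le^{2b\phi_0}A_\omega+ie^{b\phi_0}\int\rho\,\omega\,dM_\partial\Big).\tag{3.5}$$

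The integrand is continuous in $\omega$ by (A1). Near a point of $\mathcal P$, $|\omega|$ is bounded below on a fixed small disc. So $A_\omega$ is bounded below by a fixed random variable which has all negative moments. Dominated convergence gives continuity.

Now consider a smooth family $\omega_\tau$ whose residues change by smooth nonvanishing factors. Write $\omega_\tau=e^{f_\tau}\tilde\omega_\tau$, with $f_\tau$ smooth on $X$ and real on $\partial\Sigma$, so that the polar parts of $\tilde\omega_\tau$ are independent of $\tau$. The $\tau$-derivatives of $\tilde\omega_\tau$ are then bounded.

The shift $\phi\to\phi-\operatorname{Re}f_\tau/b$ removes $e^{f_\tau}$ from the potentials. It introduces the exponential of a smooth linear functional of $\phi'$, whose $\tau$-derivatives have all moments.

We differentiate (3.5) at most twice, use the Cauchy–Schwarz inequality, and integrate over $\phi_0$. The result is bounded by such Gaussian factors, times $A_{\tilde\omega}^{-h/2}$, times a polynomial of degree two in

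$$\sqrt{M(\Sigma)/A_{\tilde\omega}}\qquad\text{and}\qquad M_\partial(\partial\Sigma)/\sqrt{A_{\tilde\omega}} .$$

By Hölder's inequality and (A2), this is integrable. The bound is locally uniform, and does not require the residues to stay away from zero. Both statements follow. ∎

**Vanishing of a boundary isospin.** Consider a boundary field $\Psi^\ell(\nu|w)$. We call a point of $\{\nu=0\}$ *generic* if the other residues are nonzero, $\omega(w)\neq0$, and the zeros of $\omega$ are simple.

*Near a generic point there are smooth functions $A,B$ such that*

$$W=A+\sin\Big(\pi\ell+\frac i2\kappa\operatorname{sgn}\nu\Big)\,|\nu|^{-2\ell-1}B .\tag{3.6}$$

For the boundary three-point function on the disc, this is the jump condition of [7].

Near such a point exactly one zero $y$ is close to $w$, and $y-w$ equals $\nu$ times a smooth nonvanishing function. By (3.2), $W$ equals $|y-w|^{-\alpha/b}\,\Omega^L$ times a smooth factor. We insert the OPE (A4). Its two terms give the powers $0$ and $(Q-2\alpha)/b=-2\ell-1$ of $|\nu|$.

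The boundary conditions outside the segment between $y$ and $w$ do not change when $\nu$ changes sign. So the only jump is that of the reflection coefficient $R^L_{s_-,s_+}(\alpha)$. Since $\omega\simeq\nu\,dx/(x-w)$, its boundary parameters are

$$s_\mp=\frac{r_\mp}{2\pi b}\pm\frac i{4b}\operatorname{sgn}\nu .$$

The sum $s_-+s_+$ does not depend on $\nu$. Using $Q-\alpha-\frac1{2b}=-b\ell$, the two factors of (A5) which involve $s_--s_+$ are

$$S_b\Big(-b\ell+\frac{ib\kappa}{2\pi}\operatorname{sgn}\nu\Big)\,S_b\Big(-b\ell-\frac{ib\kappa}{2\pi}\operatorname{sgn}\nu+\frac1b\Big).$$

By the shift equation for $S_b$, this is $-2\sin(\pi\ell+\frac i2\kappa\operatorname{sgn}\nu)$ times a factor independent of $\operatorname{sgn}\nu$. ∎

### 3.4 Continuity from the KZ equations

The continuity just found was an axiom in the disc bootstrap of [4]. We now show that this axiom is redundant, for any $k>2$.

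In the $(\xi,t)$ basis the KZ operators are polynomial differential operators in the isospins. Their Fourier transforms therefore hold as equations between distributions. In particular they hold across the locus where two zeros $y_1,y_2$ collide on the boundary.

Near a generic point of this locus, $D=(y_1-y_2)^2$ is a smooth coordinate. It is positive for two boundary zeros and negative for a conjugate pair. The solutions considered in [4] have the form $A_\pm+|D|^{k-\frac32}B_\pm$ for $\pm D>0$, where $A_\pm,B_\pm$ are smooth up to $D=0$. The assumption made there is that $A_+=A_-$ at $D=0$.

The separated KZ equation at $y_1$ is [1,2]

$$b^2\partial_1^2-\frac{\partial_1-\partial_2}{y_1-y_2}+\dots,$$

where the omitted terms have order at most one and are regular at $y_1=y_2$. Its sum with the equation at $y_2$ is a combination of KZ equations with smooth coefficients. It reads

$$8b^2\Big[D\partial_D^2+\Big(\frac52-k\Big)\partial_D\Big]+\dots\tag{3.7}$$

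By symmetry under $y_1\leftrightarrow y_2$, the omitted terms contain $\partial_D$ only through $D\partial_D$.

The bracket in (3.7) maps $\delta^{(i)}(D)$ to $-(i+k-\frac12)\delta^{(i+1)}(D)$. This never vanishes, and the omitted terms do not raise the order $i$. So a solution contains no term supported at $D=0$.

The terms $|D|^{k-\frac32}B_\pm$ produce no delta function, since $k>2$. A jump of $A$ produces $(\frac32-k)(A_+-A_-)\,\delta(D)$. Hence $A_+=A_-$ at $D=0$. ∎

## 4. $\widetilde{SL}(2,\mathbb R)$ symmetry

### 4.1 The statement

We now take $\mathcal L$ trivial and $e=0$. Omitting constants and the factors $|\mu_c|^{j_c+1}$, the correlator (2.6) is

$$\delta\Big(\sum_c\mu_c\Big)\,\overline W(\mu),\qquad \overline W=\int_{\mathbb R^{\hat g}}d\varpi\ W .\tag{4.1}$$

Its Fourier transform is the correlator in the $(\xi,t)$ basis.

**Symmetry theorem.** *Let $k>4$, $N\ge3$ and $-\frac23<j_c<-\frac12$. On any bordered surface, and for any real brane parameters, the correlator (4.1) is invariant under the action (2.3), (2.4) of $\widetilde{SL}(2,\mathbb R)$.*

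The assumptions imply $\bar h:=h-\hat g=\sum_c(j_c+1)-1>0$. So the integral (4.1) converges for $\mu\neq0$, and $\overline W$ is continuous and homogeneous of degree $-\bar h$.

Invariance means that the correlator, smeared with smooth vectors of the dual representations, is unchanged when the group acts on these vectors. For a bulk field, a smooth vector is a smooth function $f(\xi)$ such that $|\xi|^{4j+4}f$ is smooth in $1/\xi$. For a boundary field, it is a smooth function $f(t)$ such that $|t|^{2\ell+2}e^{-\frac\kappa2\operatorname{sgn}t}f$ is smooth in $1/t$. Fourier transforming the expansions at infinity, with kernel $e^{-i\nu t}$ in the boundary case, gives the test functions

$$f_1(\mu)+|\mu|^{4j+2}f_2(\mu),\qquad f_1(\nu)+\sin\Big(\pi\ell-\frac i2\kappa\operatorname{sgn}\nu\Big)|\nu|^{2\ell+1}f_2(\nu),\tag{4.2}$$

with $f_1,f_2$ smooth and rapidly decreasing.

Let $\mathcal C$ be the space spanned by products of the functions (4.2), multiplied by arbitrary smooth functions. Its elements are locally bounded by a multiple of $\mathsf w=\prod_c|\mu_c|^{2j_c+1}$. Away from $\mu=0$, this weight is locally in $L^q$ for some $q>3$.

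Translations and dilatations preserve (4.1), thanks to the delta function and to homogeneity. The remaining generator is $\sum_ct_c$. Its terms and their transposes are

$$t_c=\mu_c\partial_c^2+2(j_c+1)\partial_c,\qquad t_c^*=\mu_c\partial_c^2-2j_c\partial_c,\qquad\partial_c=\frac\partial{\partial\mu_c}.$$

Both $t_c^*$ and $\mu_c\partial_c$ preserve $\mathcal C$. We will first show that $\sum t_c$ acts on $W$ as a total derivative in $\varpi$. We will then show that the singular loci give no contribution.

### 4.2 A differential equation

Single out a point $Z_0$ and assume $\mu_0\neq0$. Choose a canonical homology basis of $X$ whose $A$-cycles are $\sigma$-invariant classes, and let $\eta_l$ be the normalized holomorphic differentials.

Moving the zeros of $\omega$ changes $\mathcal L$, so we need $W$ on a neighbourhood of the trivial bundle in $\mathcal P$. There $\omega$ has multipliers $1$ along the $A$-cycles and $e^{2\pi i\lambda_l}$ along the $B$-cycles, with $\lambda_l$ real. On a fixed cut surface, set $\varpi_l=\oint_{A_l}\omega$. We use

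$$(\mu_{c\neq0},\ \varpi_l,\ \lambda_l)$$

as coordinates, treating conjugate variables as independent.

**Ward identity.** *At $\lambda=0$, wherever the residues are nonzero and the zeros are simple,*

$$\sum_{c\ne0}t_cW+\sum_l\partial_{\varpi_l}(X_lW)=0,\qquad X_l=2\partial_{\lambda_l}+\sum_{l'}\Gamma_{ll'}\partial_{\varpi_{l'}}+C_l ,\tag{4.3}$$

*where the $\Gamma_{ll'}$ are linear in $\omega$ and the $C_l$ are constant.*

**The Liouville equation.** A Weyl transformation multiplies $W$ by a factor independent of $\omega$. We may therefore use a metric of constant curvature, and charts related by Möbius maps.

At $\lambda=0$, $1/\omega$ is a meromorphic vector field on $X$, with poles at the $Y_d$ and zeros at the $Z_c$. Apply the residue theorem to its product with the Liouville stress tensor, and eliminate $L_{-2}$ at each $Y_d$ by (A3). With $\partial_d=\partial/\partial Y_d$, this gives

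$$\sum_d\Big[-\frac{b^2}{\omega'}\partial_d^2-\frac{\omega''}{2\omega'^2}\partial_d+v_d\,\Delta_{-\frac1{2b}}\Big]\Omega^L+\sum_c\frac{\Delta_{\alpha_c}}{\mu_c}\,\Omega^L=0 .\tag{4.4}$$

Here $\omega',\omega''$ are evaluated at $Y_d$, and $v_d$ is the linear Laurent coefficient of $1/\omega$ at that point.

Choose real auxiliary spins $j^0_c$, equal at conjugate points, with $\sum(j_c^0+1)=\chi$ and $j^0_0=j_0$. This is possible because $N\geq3$. Let $\Omega^0$ be the free field correlator with these spins, with no potentials and no zero mode integral. It also satisfies (4.4), with the corresponding weights.

The computation of Section 3.2 applies to $\Omega^0$, with $W$ replaced by a constant. Hence

$$\widetilde W:=\frac{\Omega^L}{\Omega^0}\propto\prod_c|\mu_c|^{j_c-j_c^0}\,W .\tag{4.5}$$

In the free theory, let $\mathcal A=-b^{-1}\langle\partial\phi\rangle$. It is independent of $\omega$, and meromorphic with simple poles of residues $j_c^0+1$ at the $Z_c$. It transforms in such a way that $\partial^2+2\mathcal A\partial$ maps functions to quadratic differentials.

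The free Liouville field has $\langle\partial\varphi\rangle=-b\mathcal A+\omega'/(2b\omega)$. Taking the regular part at $Y_d$ gives

$$\partial_d\log\Omega^0=\mathcal A(Y_d)-\frac{\omega''}{4b^2\omega'} .$$

When we combine the two versions of (4.4), the terms in $\omega''$ and $v_d$ cancel. Using $\Delta_{\alpha_c}=-b^2j_c(j_c+1)+\frac k4$, we obtain

$$\Big[L+\sum_{c\neq0}\frac{j_c^0(j_c^0+1)-j_c(j_c+1)}{\mu_c}\Big]\widetilde W=0,\tag{4.6}$$

$$L=-\sum_d\frac{\partial_d^2+2\mathcal A(Y_d)\partial_d}{\omega'(Y_d)}-\frac{E^2-(2j_0+1)E}{\mu_0}.$$

The operator $L$ is written in the coordinates $(Y_d,\mu_0)$, and $E=\mu_0\partial_{\mu_0}$ is the Euler operator. We were free to add the last term, since $E\widetilde W=0$.

**Change of variables.** Let $S_x(y)$ be the differential with vanishing $A$-periods and simple poles at $y=x$ and $y=Z_0$, of residues $1$ and $-1$. Then

$$\partial_d\log\omega(x)=S_x(Y_d),\qquad \partial_d\lambda_l=\eta_l(Y_d).$$

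Define $\Gamma(f,f')=\frac12\big(L(ff')-fLf'-f'Lf\big)$. In any coordinates $x^i$ we have

$$L=\sum\Gamma(x^i,x^{i'})\,\partial_i\partial_{i'}+\sum(Lx^i)\,\partial_i .$$

Each sum over $d$ is a sum of residues of $\mathsf q/\omega$, where $\mathsf q$ is a meromorphic quadratic differential. It equals minus the sum of the other residues. Simple poles of $\mathsf q$ at the $Z_c$ do not contribute, because $1/\omega$ vanishes there.

We take successively $\mathsf q=S_xS_{x'}$, then $\mathsf q=S_x^2+S_x'+2\mathcal AS_x$, then $\mathsf q=\eta_lS_x$. The results are

$$\begin{aligned}\Gamma(\omega(x),\omega(x'))&=\omega(x)S_x(x')+\omega(x')S_{x'}(x),\\ L\omega(x)&=2\mathcal A(x)+2S^{\rm reg}(x),\\ \Gamma(\lambda_l,\omega(x))&=\eta_l(x),\end{aligned}\tag{4.7}$$

where $S^{\rm reg}(x)=\lim_{y\to x}\big(S_x(y)-\frac1{y-x}\big)$. In the first two cases $\mathsf q/\omega$ also has a residue at $Z_0$, equal to $1/\mu_0$ and $-2j_0/\mu_0$ respectively. These residues cancel against the Euler term of $L$.

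The choices $\mathsf q=\eta_l\eta_{l'}$ and $\mathsf q=\eta_l'+2\mathcal A\eta_l$ give $\Gamma(\lambda_l,\lambda_{l'})=0$ and $L\lambda_l=0$.

We now take residues and $A$-periods of (4.7). For $c\neq0$ the first line gives $\Gamma(\mu_c,\omega(x))=\mu_cS_{Z_c}(x)$. Therefore, for $c,c'\neq0$,

$$\Gamma(\mu_c,\mu_{c'})=\delta_{cc'}\mu_c,\qquad\Gamma(\mu_c,\varpi_l)=\Gamma(\mu_c,\lambda_l)=0,\qquad\Gamma(\lambda_l,\varpi_{l'})=\delta_{ll'},\qquad L\mu_c=2(j_c^0+1).$$

Moreover $\Gamma_{ll'}=\Gamma(\varpi_l,\varpi_{l'})$ is linear in $\omega$, and $L\varpi_l$ is constant. It follows that

$$L=\sum_{c\neq0}\big(\mu_c\partial_c^2+2(j_c^0+1)\partial_c\big)+\sum_l\partial_{\varpi_l}\circ X_l ,$$

with $X_l$ of the stated form.

Finally we insert (4.5) into (4.6). The powers of $\mu_c$ turn the operator in each $\mu_c$ into $t_c$. At $\lambda\neq0$, the moduli in (4.5) differ from these powers by $\lambda$-dependent phases, which only shift $C_l$. This proves (4.3). ∎

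### 4.3 Crossing the singularities

Let $\mathcal V$ be the real vector space of forms $\omega$ at $\lambda=0$. For $f\in\mathcal C$ on $\mathcal V$, with compact support in $\{\mu_0\ne0\}$, define

$$I(f)=\int_{\mathcal V}\Big[W\sum_{c\ne0}t_c^*f-\sum_l(X_lW)\,\partial_{\varpi_l}f\Big].$$

The derivatives in $X_l$ annihilate $\mu_c$ for $c\neq0$. So the second regularity statement applies to $\mu_0X_l$, and $\mu_0X_lW$ is locally bounded. In particular $I(f)$ converges. We claim that $I=0$, and prove it locally.

**Nonzero residues.** Meromorphic forms with at most simple poles at two or more given points form a linear system without base points. By Bertini's theorem, forms with simple zeros are dense in $\mathcal V$. Since $W$ is $C^2$ where all residues are nonzero, (4.3) holds throughout that region. Integrating by parts gives $I=0$ there.

**Generic points of $\{\nu=0\}$.** We integrate by parts over $|\nu|>\epsilon$. The only boundary term is the difference between the values at $\nu=\pm\epsilon$ of

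$$\nu\,(f\partial_\nu W-W\partial_\nu f)+(2\ell+1)Wf .$$

Insert (3.6) and (4.2). The terms of order $|\nu|^{\pm(2\ell+1)}$ cancel, and the expression becomes

$$(2\ell+1)\Big[Af_1-\sin\Big(\pi\ell+\frac{i\kappa}2\Big)\sin\Big(\pi\ell-\frac{i\kappa}2\Big)Bf_2\Big]+O(|\nu|^{2\ell+2}).$$

The limit is the same on both sides, so $I=0$ near such points. This is the step which selects the value (2.4) of $\kappa$.

**The remaining points.** They lie either on a locus $\{\mu_a=0\}$, or in the non-generic subset $\mathcal S_p$ of a hyperplane $\{\nu_p=0\}$. Since $N-1\geq2$, the same base point argument shows that $\mathcal S_p$ is a proper algebraic subset of this hyperplane.

Let $\vartheta$ be a bump function equal to $1$ near $0$. We cover $\{\mu_a=0\}$ by the cutoff $\vartheta(\mu_a/\epsilon)$. We cover $\mathcal S_p$ by $\vartheta(\nu_p/\epsilon)$ times a mollified indicator of the $\sqrt\epsilon$-neighbourhood of $\mathcal S_p$ in the hyperplane. That neighbourhood has volume $O(\sqrt\epsilon)$ in compact sets [16].

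Combine these cutoffs $\vartheta_i$ into $\vartheta_\epsilon=1-\prod_i(1-\vartheta_i)$. On the support of $f$, the support of $\vartheta_\epsilon$ has volume $O(\epsilon^{3/2})$, and

$$|\partial_c\vartheta_\epsilon|+|\partial_{\varpi_l}\vartheta_\epsilon|+|\mu_c\partial_c^2\vartheta_\epsilon|=O(\epsilon^{-1}).$$

For the last bound, note that $\partial_c$ acts on the scale $\epsilon$ only where $|\mu_c|=O(\epsilon)$.

The two previous cases give $I(f)=I(\vartheta_\epsilon f)$. The functions $f$, $\partial_{\varpi_l}f$, $\mu_c\partial_cf$ and $t_c^*f$ are all $O(\mathsf w)$. Hölder's inequality then yields

$$|I(f)|\le C\,\epsilon^{-1}\,\epsilon^{\frac32(1-\frac1q)}\longrightarrow0,$$

because $q>3$. Hence $I=0$.

### 4.4 From the Ward identity to the group

Let $f\in\mathcal C$ depend only on the residues, with compact support in $\{\mu_0\neq0\}$. We apply $I=0$ to $f\,\vartheta(\omega/R)$. By homogeneity, $W=O(R^{-h})$ and $X_lW=O(R^{1-h})$ where the cutoff varies. The terms with derivatives of the cutoff are thus $O(R^{\hat g-h})$, which tends to zero. We obtain

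$$\int\overline W\sum_{c\neq0}t_c^*\,f|=0,\tag{4.8}$$

where the integral is over the hyperplane $\sum\mu_c=0$, and $f|$ is the restriction of $f$, with $\mu_0$ eliminated.

For a function $f$ of all $N$ isospins, the chain rule gives on this hyperplane

$$\Big(\sum_ct_c^*f\Big)\Big|=\sum_{c\ne0}t_c^*\,f|+2\Big(\sum_{c\neq0}\mu_c\partial_c-\sum_cj_c\Big)(\partial_0f)| .$$

The last term integrates to zero against $\overline W$, which has degree $1-\sum(j_c+1)$ in $N-1$ variables. By (4.8) and a partition of unity,

$$\int\delta\Big(\sum\mu_c\Big)\,\overline W\,\sum_ct_c^*f=0\tag{4.9}$$

for every $f\in\mathcal C$ with compact support away from $\mu=0$.

Now let $f$ be a product of the functions (4.2). Rapid decrease removes the restriction at infinity. A cutoff of radius $\epsilon$ at the origin produces an error of order

$$\epsilon^{N-1}\cdot\epsilon^{-\bar h}\cdot\epsilon^{-1}\cdot\epsilon^{\sum(2j_c+1)}=\epsilon^{\bar h}\longrightarrow0 .$$

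So (4.9) holds for all products of smooth vectors.

The smeared correlator is continuous in the smooth vectors, and we have shown that all three generators annihilate it. It is therefore constant along every path in the group. Since $\widetilde{SL}(2,\mathbb R)$ is connected, the theorem follows. ∎

## 5. The annulus

Let $X=\mathbb C/(\mathbb Z+iT\mathbb Z)$, with boundary circles at $\operatorname{Im}x=0$ and $\operatorname{Im}x=T/2$. Let $\mathcal L$ have multiplier $e^{2\pi i\lambda}$ along $iT$. Geometrically, the branes on the two circles are rotated by an angle $\pi\lambda$ with respect to each other.

For $\lambda\notin\mathbb Z$ there are no zero modes, and

$$\omega=\sum_c\mu_c\,\frac{\theta_1'(0)\,\theta_1(\lambda-x+Z_c)}{\theta_1(\lambda)\,\theta_1(x-Z_c)}\,dx .$$

The residues on the second circle include the phase $e^{i\pi\lambda}$. Using the determinant of [17], our formula (3.3) becomes

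$$\Big\langle\prod_a\Phi^{j_a}\prod_p\Psi^{\ell_p}\Big\rangle\propto\frac{\eta(iT)}{|\theta_1(\lambda|iT)|}\left(\frac{\prod_d|\omega'(Y_d)|}{\prod_c|\mu_c|}\right)^{\frac{k-2}4}\Omega^L .\tag{5.1}$$

As a check, take $\lambda=0$ and no insertions. This computation is formal, since it involves infinite volume factors, and it was not used above. It is close to the comparison of annulus amplitudes in [4,18].

Now $\omega=\varpi\,dx$ and $U=\Theta=1$. The determinant is $\det'=T^2\eta(iT)^4$, and each of the two zero modes contributes a factor $\sqrt T$. The two circles have opposite orientations, so

$$Z\propto\frac1{\eta(iT)^2}\int d\varpi\ Z^L_{s_-,s_+},\qquad s_\mp=\frac{r_\mp}{2\pi b}\pm\frac i{4b}\operatorname{sgn}\varpi .$$

In the open channel, $\omega$ has residue $\nu=T\varpi/2\pi$. The Liouville amplitude is $\int dP\,\varrho(P)\,\tilde q^{P^2}/\eta(i/T)$ with $\tilde q=e^{-2\pi/T}$. Up to a reference term, the density $\varrho$ is the logarithmic derivative of $R^L_{s_-,s_+}$ [11]. Since $\eta(i/T)^2=T\eta(iT)^2$, the powers of $T$ cancel:

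$$Z\propto\int d\nu\int dP\ \varrho_{\operatorname{sgn}\nu}(P)\,\frac{\tilde q^{P^2}}{\eta(i/T)^3}.$$

This is the trace over affine representations of spin $\ell=-\frac12+iP/b$, with ground states labelled by $\nu$. Its density is governed by the same two reflection coefficients that produced (3.6), as the Cardy condition requires.

## A. Appendix: some Liouville theory results

We use the conventions of [10]: $V_\alpha=e^{2\alpha\varphi}$, $B_\alpha=e^{\alpha\varphi}$, $\Delta_\alpha=\alpha(Q-\alpha)$, and $\mu_B=\sqrt{\mu_L/\sin\pi b^2}\,\cosh2\pi bs$.

### A.1 Convergence

The following properties of multiplicative chaos are local. They are established in [12], and the construction on general bordered surfaces is in [13].

**(A1)** For $b<1$, the bulk and boundary potentials are almost surely finite if all momenta satisfy $\alpha<Q/2$. In our variables, $\int|\omega|^2dM$ and $\int|\omega|\,dM_\partial$ are finite for forms with simple poles at the $Z_c$, provided $j_c<-\frac12$. The $M$-measure of an open set has all negative moments. Correlators therefore converge when the total charge is positive.

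**(A2)** For $j_c<-\frac12$, $M(\Sigma)$ has finite moments of order less than $1/(2b^2)$, and $M_\partial(\partial\Sigma)$ has finite moments of order less than $1/b^2$. So for $k>4$, $M(\Sigma)+M_\partial(\partial\Sigma)^2$ has a finite moment of order greater than one.

### A.2 Degenerate fields

These are standard results of boundary Liouville theory [10,11]. For probabilistic treatments on the half-plane, see [14,15].

Correlators are smooth at distinct points. In a metric of constant curvature, a stress tensor insertion extends to a meromorphic quadratic differential on $X$, with the usual poles. The fields $V_{-\frac1{2b}}$ and $B_{-\frac1{2b}}$ obey

$$L_{-2}=-b^2L_{-1}^2 .\tag{A3}$$

In the boundary case this holds when $s$ jumps by $\pm\frac i{2b}$, as it does in (2.2).

For $y$ on either side of $w$,

$$B_\alpha(w)B_{-\frac1{2b}}(y)=|y-w|^{\frac\alpha b}\big[B_{\alpha-\frac1{2b}}\big]+R^L_{s_-,s_+}(\alpha)\,|y-w|^{\frac{Q-\alpha}b}\big[B_{Q-\alpha-\frac1{2b}}\big].\tag{A4}$$

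Here $s_\mp$ are the boundary parameters adjacent to $w$. Each bracket is a power series in $y-w$ fixed by the Virasoro symmetry, and is the same on both sides of $w$.

Up to a factor independent of $s_\pm$, the reflection coefficient is

$$R^L_{s_-,s_+}(\alpha)\propto\prod_{\pm,\pm}S_b(Q-\alpha\pm is_-\pm is_+),\qquad S_b\Big(x+\frac1b\Big)=2\sin\frac{\pi x}b\ S_b(x).\tag{A5}$$
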